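\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\kk}{\mathsf k}
\newcommand{\nn}{\mathsf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{\mathsf{RCD}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Sharp Buser inequalities with an $L^1$ curvature deficit in $\RCD$ spaces}
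\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buser's inequality bounds the first eigenvalue $\lambda_1$ of the Laplacian by isoperimetric quantities, under a pointwise bound $\Ric\ge K$. We show that the inequality, with its optimal constant, persists when this bound fails. The error is dimension-free and linear in the $L^1$ norm of $(K-\Ric)_+$, and for $K\le 0$ we also find its optimal coefficient. For instance, every set $A$ of half measure in a closed weighted manifold of unit mass satisfies
\[
\lambda_1\le \pi\sqrt{\lambda_1}\,\Per(A)+\|\Ric_-\|_{L^1},
\]
and neither constant can be lowered. The results hold in $\RCD$ spaces without a dimension bound, and they contain the Buser inequalities of De Ponti and Mondino.
\end{abstract}

\maketitle

\section{Introduction}
Our metric measure spaces $(X,\mathsf d,\mm)$ are complete, separable and not reduced to a point. The measure $\mm$ has full support and is finite on bounded sets. Let $\mathsf{Lip}_b(X)$ be the class of Lipschitz functions with bounded support, and let $\lip f$ be the slope of $f$.
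\begin{itemize}
\item If $\mm(X)=1$, then $\lambda_1$ is the best constant in $\lambda_1\Var_\mm f\le\int(\lip f)^2d\mm$, $f\in\mathsf{Lip}_b(X)$.
\item If $\mm(X)=\infty$, then $\lambda_0$ is the best constant in $\lambda_0\int f^2d\mm\le\int(\lip f)^2d\mm$, $f\in\mathsf{Lip}_b(X)$.
\end{itemize}
A Borel set $A$ of finite measure has perimeter
\[
\Per(A):=\inf\Big\{\liminf_n\int\lip f_n\,d\mm:\ f_n\in\mathsf{Lip}_b(X),\ f_n\to\mathbf 1_A\text{ in }L^1\Big\}.
\]
The Cheeger constant $h(X)$ is the infimum of $\Per(A)/\mm(A)$ among such sets with $0<\mm(A)\le\mm(X)/2$.

Buser \cite{Buser} discovered that a lower Ricci bound allows one to estimate $\lambda_1$ from above in terms of $h(X)$, and Ledoux \cite{Ledoux} made the estimate independent of the dimension. De Ponti and Mondino \cite[Theorem 1.1]{DM} proved that an $\RCD(K,\infty)$ probability space satisfies
\begin{equation}\label{eq:DM}
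h(X)\ge\sup_{t>0}\frac{1-e^{-\lambda_1t}}{J_K(t)},\qquad J_K(t):=\sqrt{\frac2\pi}\int_0^t\sqrt{\frac{K}{e^{2Ks}-1}}\,ds,
\end{equation}
where $J_0$ is defined by continuity. If $\mm(X)=\infty$, they obtained the same bound with $\lambda_0$ in place of $\lambda_1$ and with the right-hand side doubled. For $K=0$, \eqref{eq:DM} gives $\lambda_1\le 3.13\,h(X)^2$. Lai and Sun \cite{LS} recently found the optimal constant $\pi^2/4$ for closed manifolds with $\Ric\ge0$.

This paper has two aims.
\begin{enumerate}
\item We keep the optimal constant in Buser's inequality while allowing the bound $\Ric\ge K$ to fail, and we measure the failure only in $L^1$.
\item For $K\le0$, we determine the optimal coefficient of the resulting error.
\end{enumerate}

Let $X$ be an $\RCD(K_0,\infty)$ space and let $\kk:X\to\R$ be a bounded Borel function with $\Ric\ge\kk$, in the sense of Definition \ref{def:ric}. The number $K_0$ appears in none of our estimates. On a closed weighted manifold one can take for $\kk$ the lowest eigenvalue of the Bakry--\'Emery tensor. On an $\RCD(K,\infty)$ space one can take $\kk\equiv K$. The \emph{curvature deficit} is
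\[
S_K:=\int_X(K-\kk)_+\,d\mm .
\]
For $\lambda>0$ and $K<\lambda$, let $\phi\not\equiv0$ solve $\phi''-Kx\phi'+\lambda\phi=0$ with $\phi(0)=0$. Let $L$ be the first positive zero of $\phi'$, and set
\[
h_K(\lambda):=\Big(\int_0^Le^{-Kx^2/2}\,dx\Big)^{-1}.
\]
Thus $h_0(\lambda)=2\sqrt\lambda/\pi$. We also set $h_K(K):=\sqrt{2K/\pi}$ for $K>0$.

\begin{theorem}[Sharp Buser inequality with an $L^1$ deficit]\label{thm:main}
Let $X$ and $\kk$ be as above, and let $\lambda>0$ and $K<\lambda$.
\begin{itemize}
\item Let $\mm(X)=1$, $\lambda_1\ge\lambda$ and $K\le0$. Every Borel set with $\mm(A)\le1/2$ satisfies
\begin{equation}\label{eq:main}
\Per(A)\ge h_K(\lambda)\Big(\mm(A)-\frac12\,\frac{S_K}{\lambda}\Big).
\end{equation}
The factor $h_K(\lambda)$ cannot be increased, even if $S_K=0$. The coefficient $1/2$ cannot be decreased, even if $h_K(\lambda)$ is replaced by a smaller positive number.
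\item Let $\mm(X)=1$, $\lambda_1\ge\lambda$ and $K>0$. Then \eqref{eq:main} holds with $1/2$ replaced by a constant $C(K/\lambda)$, and the factor $h_K(\lambda)$ is again optimal.
\item Let $\mm(X)=\infty$, $\lambda_0\ge\lambda$ and $K\le0$. Every Borel set of finite measure satisfies
\begin{equation}\label{eq:inf}
\Per(A)\ge2h_K(\lambda)\Big(\mm(A)-C(K/\lambda)\frac{S_K}\lambda\Big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}[Explicit bounds]\label{cor:main}
Let $\mm(X)=1$, $\lambda_1>0$ and $0<\mm(A)\le1/2$.
\begin{itemize}
\item $L^1$ bounds. For every $K\le0$,
\begin{equation}\label{eq:L1}
\lambda_1\mm(A)\le\frac\pi2\sqrt{\lambda_1-K}\,\Per(A)+\frac12S_K .
\end{equation}
\item $L^p$ bounds. Let $1<p<\infty$ and $h_A:=\Per(A)/\mm(A)$. Then
\begin{equation}\label{eq:Lp}
\lambda_1\le\frac{\pi^2}4h_A^2+(\pi+1)\,h_A^{\frac{2p-2}{2p-1}}\Big(\frac1{\mm(A)}\int_X\kk_-^p\,d\mm\Big)^{\frac1{2p-1}}.
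\end{equation}
\item Pointwise bounds. If $X$ is $\RCD(K,\infty)$, then
\begin{equation}\label{eq:pointwise}
h(X)\ge h_K(\lambda_1)\ge\sup_{t>0}\frac{1-e^{-\lambda_1t}}{J_K(t)},
\end{equation}
and the first inequality is sharp for every value of $K$ and $\lambda_1$.
\end{itemize}
\end{corollary}

In the same way, \eqref{eq:inf} contains the infinite-measure part of \cite[Theorem 1.1]{DM}.

\begin{remark}\label{rem:limits}
The statement has to involve $\mm(A)$. Indeed, there are spaces with $\lambda_1\ge1$ for which both $S_0$ and $h(X)$ are arbitrarily small, see Section \ref{sec:explicit}. We have not determined the best coefficient of the deficit for $K>0$: we only know that it is at least $1/2$, and our $C(K/\lambda)$ is not uniform as $K\uparrow\lambda$. We do not claim that the constants in \eqref{eq:inf} are optimal.
\end{remark}

\subsection*{Comparison with earlier work}
The results in \cite{Buser,Ledoux,DM,LS} all assume a pointwise curvature bound. So do the Sturm--Liouville refinement of Buser's argument by Agol and Benson \cite{Benson} and the rigidity theorem for \eqref{eq:DM} in \cite{DMS}. For closed manifolds with $\Ric\ge0$, the first inequality in \eqref{eq:pointwise} is \cite[Theorem 1.1]{LS}.

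Isoperimetric estimates under integral Ricci bounds go back to Gallot \cite{Gallot}, who used $L^p$ norms with $p>n/2$ in dimension $n$. Carron and Rose \cite{CR} proved a Buser inequality with dimensional constants when the Kato constant of $\Ric_-$ is at most $1/(16n)$. These hypotheses control sets of every size. In contrast, Theorem \ref{thm:main} says nothing about very small sets, but it uses only the $L^1$ norm and it gives optimal, dimension-free constants.

The arguments in \cite{Buser,Benson,LS} test the Poincar\'e inequality with a function of the distance from an isoperimetric hypersurface. We replace the distance by a function $\theta$ whose level sets slow down where their mean curvature exceeds that of the model. Formally, they move by an inverse mean curvature flow with a forcing term. The curvature then enters through integrals of $(K-\kk)_+/|\nabla\theta|$ over level sets, and these add up to at most $S_K$.

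Several ingredients have precedents. Freire and Schwartz \cite{FS} used the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI} to bound capacity by total mean curvature. Our construction of $\theta$ is modelled on Moser's variational approximation of that flow \cite{Moser} and on the Modica--Mortola functional \cite{MM}. The regularity of $\theta$ is obtained by flow interchange, as in \cite{MMS}.

\section{Preliminaries}
Let $X$ be an $\RCD(K_0,\infty)$ space; we refer to \cite{AGS,AGMR} for the definition. We write $\V=W^{1,2}(X,\mathsf d,\mm)$, we denote the minimal weak upper gradient by $|\nabla f|$, and we use the calculus of \cite{Gigli}. The inequalities defining $\lambda_0$ and $\lambda_1$ extend to $\V$. Integrals over subsets of $X$ are taken with respect to $\mm$.

The heat flow $e^{t\Delta}$ is given by Markov kernels, preserves mass, and maps bounded functions to Lipschitz ones \cite{AGS,AGMR}. By \cite[Corollary 3.5]{Savare},
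\begin{equation}\label{eq:BE}
|\nabla e^{t\Delta}f|\le e^{-K_0t}e^{t\Delta}|\nabla f|,\qquad f\in\V.
\end{equation}
Every $f\in D(\Delta)$ has a symmetric Hessian with $\|\Hess f\|_2^2\le\|\Delta f\|_2^2-K_0\|\nabla f\|_2^2$. Put $g=|\nabla f|$ and $\nu=\nabla f/g$, with $\nu=0$ where $g=0$. Then $g\in\V$ and $\nabla g=\Hess f(\nu,\cdot)$; see \cite[Section 3.3]{Gigli} and \cite{DGP}. With $g_\nu:=\nabla g\cdot\nu$, the symmetry of the Hessian gives
\begin{equation}\label{eq:kato}
|\Hess f|^2\ge2|\nabla g|^2-g_\nu^2 .
\end{equation}
If $f$ is also bounded, we integrate $\int\min\{g,N\}^2\,\nabla f\cdot\nabla f$ by parts and let $N\to\infty$ to get
\begin{equation}\label{eq:L4}
\|g\|_4^2\le\|f\|_\infty\big(\|\Delta f\|_2+2\|\Hess f\|_2\big).
\end{equation}
A \emph{test function} is an $f\in D(\Delta)$ with $f,|\nabla f|\in L^\infty$ and $\Delta f\in\V$.

\begin{definition}\label{def:ric}
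We write $\Ric\ge\kk$ if, for every test function $f$ and every non-negative $\zeta\in\V\cap L^\infty$,
\begin{equation}\label{eq:ric}
\int\Delta f\,\dv(\zeta\nabla f)\ge\int\Hess f(\nabla f,\nabla\zeta)+\zeta\big(|\Hess f|^2+\kk|\nabla f|^2\big).
\end{equation}
\end{definition}

This is the weak Bochner inequality; variable bounds of this kind are studied in \cite{BHS}. It holds with $\kk\equiv K$ on $\RCD(K,\infty)$ spaces, by \cite{Savare} and \cite[Theorem 3.3.8]{Gigli}. On a closed weighted manifold or a compact weighted interval, it follows from Bochner's formula.

\begin{lemma}\label{lem:bochner}
Let $\theta:X\to[-R,R]$ belong to $D(\Delta)$ up to an additive constant, and let $g,\nu$ be associated with $\theta$. Let $0\le w\in C^1([-R,R])$. Let $a,\chi$ be non-decreasing, Lipschitz and piecewise $C^1$ on $[0,\infty)$, with $a(g)=g$ and $\chi(g)=0$ near $g=0$. Then $Z=a(g)\nu$ and $Y=w(\theta)\chi(g)\nu$ have divergence in $L^2$, we have $\dv Y=0$ a.e.\ on $\{g=0\}$, and
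\[
\int\dv Z\,\dv Y\ge\int\chi(g)\big[\kk\,w(\theta)a(g)+w'(\theta)\,g\,a'(g)\,g_\nu\big].
\]
\end{lemma}

\begin{proof}
Write $Z=b_1\nabla\theta$ and $Y=b_2\nabla\theta$. The Leibniz rule gives
\[
\dv Z=\tfrac ag\Delta\theta+\big(a'-\tfrac ag\big)g_\nu,\qquad
\dv Y=w\big[\tfrac\chi g\Delta\theta+\big(\chi'-\tfrac\chi g\big)g_\nu\big]+w'\chi g .
\]
Together with \eqref{eq:L4}, this proves the first two claims.

Suppose that $\theta$ is a test function up to a constant, and that $a,\chi\in C^1$. With $\zeta=b_1b_2$ we have
\[
\dv Z\dv Y=\Delta\theta\dv(\zeta\nabla\theta)+(\nabla b_1\cdot\nabla\theta)(\nabla b_2\cdot\nabla\theta).
\]
Applying \eqref{eq:ric} and \eqref{eq:kato} and collecting terms, we find
\[
\int\dv Z\dv Y\ge\int\kk wa\chi+w'\chi ga'g_\nu+wa'\chi'g_\nu^2+w\frac{(a\chi)'}g\big(|\nabla g|^2-g_\nu^2\big).
\]
The last two terms are non-negative.

For a general $\theta$, apply this to $e^{t\Delta}\theta$ and let $t\downarrow0$. Laplacians and Hessians converge in $L^2$, and gradients converge in $L^2\cap L^4$ by \eqref{eq:L4}. For general $a$ and $\chi$, mollify them and use that $\nabla g=0$ a.e.\ on each level set of $g$.
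\end{proof}

\section{Proof of Theorem \ref{thm:main}}
The core of the proof is a substitute for the Heintze--Karcher inequality. Fix $K\in\R$, $R>0$ and $\alpha\in C^\infty([0,R])$ with $\alpha>0$ and $\alpha'>0$. Consider functions $p,W\in C^0$, $U\in C^1$ and $w\in C^2$ on $[0,R]$, with $p,U,w\ge0$ and $U(0),w(0)>0$. Given $H\in\R$, we call $(p,W,U,w)$ \emph{$H$-admissible} if
\begin{align}
U'+(H-Kx)U+p+W&\le0,\label{eq:A0}\\
U'+\alpha U+\alpha w'+\big(\alpha(H-Kx)+K\big)w+2p&\le0,\label{eq:A1}\\
\alpha w'+\alpha^2w+p&\le0.\label{eq:A2}
\end{align}

\begin{proposition}[Comparison with an $L^1$ error]\label{prop:key}
Assume $S_K<\infty$. Let $G\in C^1(\R)$ be Lipschitz, with $G(0)=0$ and $G(v)\to-\infty$ as $v\to+\infty$, and set
\[
\iota:=\inf\{\Per(A)-G(\mm(A)):\ \mm(A)<\infty\}\le0 .
\]
There exist $v,P,S^+,S^-\ge0$ and functions $\theta_n:X\to[-R,R]$ with $\theta_n+R\in\V$ such that
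\[
P-G(v)\le\iota,\quad S^++S^-\le S_K,\quad\mm(\theta_n>0)\to v,\quad\mm(\theta_n=0)\to0,
\]
and with the following property. For either sign and every $(\mp G'(v))$-admissible quadruple,
\begin{equation}\label{eq:key}
\limsup_{n\to\infty}\int_{\{0<\pm\theta_n<R\}}p(|\theta_n|)|\nabla\theta_n|^2+W(|\theta_n|)\ \le\ P\,U(0)+S^\pm\max w .
\end{equation}
\end{proposition}

\begin{proof}
We use two small parameters $\eps$ and $\delta$. The constants $c,C>0$ are independent of both, and $C_\eps$ is independent of $\delta$.

\smallskip
\textbf{Step 1}: an approximation of the perimeter.
Let $\alpha_\eps$ be smooth and odd on $[-R,R]$, equal to $\alpha$ on $[\eps,R]$, with $c\le\alpha_\eps'\le C/\eps$. Let $\sigma$ be the even probability density on $[-R,R]$ with $\eps\sigma'=-\alpha_\eps\sigma$. Set $\sigma_R=\sigma(R)$ and
\[
\Sigma(x)=\int_{-R}^x\sigma,\qquad\tau=\min\{\Sigma,1-\Sigma\},\qquad\Pi(x)=-K\int_{-R}^xs\,\sigma(s)\,ds .
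\]
We have $\sigma\le C\eps^{-1}e^{-c|x|/\eps}$, with $\sigma\ge c/\eps$ on $[-2\eps,2\eps]$, and $\eps(\sigma(x)-\sigma_R)=\int_{|x|}^R\alpha_\eps\sigma$. Hence
\begin{equation}\label{eq:sigma}
|\Pi|+|\Sigma-\mathbf 1_{(0,R]}|+\mathbf 1_{[-\eps,\eps]}\le C\tau\le C\eps(\sigma-\sigma_R),\qquad\alpha_\eps'\le C(1+\sigma).
\end{equation}
Define $a(g)=g$ for $g\le1$ and $a(g)=\max\{1+\eps\log g,\eps g\}$ for $g\ge1$. Put
\[
\ell(g)=\frac12+\int_0^ga,\qquad q(g)=\frac{ga(g)-\ell(g)}\eps .
\]
Then $a(g)\le g$ and $\eps q'=ga'$. Moreover $q=(g^2-1)/(2\eps)$ on $[0,1]$, and $q\ge g-1$ on $[1,\infty)$, with equality on $[1,1/\eps]$.

For $\theta:X\to[-R,R]$ with $\theta+R\in\V\cap L^1$ and $g=|\nabla\theta|$, set
\[
\mathcal P=\int\Big(\sigma(\theta)\ell(g)-\frac{\sigma_R}2\Big),\qquad\mathcal M=\int\Sigma(\theta),\qquad\mathcal F=\mathcal P+\int\Pi(\theta)-G(\mathcal M).
\]
Since $\ell\ge1/2$, \eqref{eq:sigma} gives
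\begin{equation}\label{eq:tau}
\int\tau(\theta)\le C\eps\mathcal P,\qquad\mathcal F=(1+O(\eps))\mathcal P-G(\mathcal M).
\end{equation}
We claim that
\begin{equation}\label{eq:limsup}
\limsup_{\eps\to0}\ \inf\mathcal F\le\iota .
\end{equation}
Take $\varphi\in\mathsf{Lip}_b(X)$ with values in $[0,1]$. For $0<t<1$, let $A_t=\{\varphi>t\}$ and
\[
\theta_t=\min\{R,\mathsf d(\cdot,X\setminus A_t)\}-\min\{R,\mathsf d(\cdot,A_t)\}.
\]
Since $|\nabla\theta_t|\le1$, we have $\mathcal P(\theta_t)\le\int_{\{|\theta_t|<R\}}\sigma(\theta_t)$. If $|\theta_t(x)|<r\le R$, then $t$ lies between the infimum and the supremum of $\varphi$ on $B_r(x)$. Let $\varsigma$ be the measure on $(0,R]$ with density $-\sigma'$ and an atom of mass $\sigma_R$ at $R$. Then
\[
\int_0^1\mathcal P(\theta_t)\,dt\le\int_X\int_{(0,R]}\frac{\operatorname{osc}_{B_r(x)}\varphi}{2r}\,2r\,d\varsigma(r)\,d\mm(x).
\]
The probability measures $2r\,d\varsigma$ concentrate at $0$ as $\eps\to0$. By Fatou's lemma, the upper limit of the right-hand side is at most $\int\lip\varphi$. Moreover $|\mathcal M(\theta_t)-\mm(A_t)|\le C\eps\mathcal P(\theta_t)$, and $\int_0^1|\mm(A_t)-\mm(A)|\,dt\le\|\varphi-\mathbf 1_A\|_1$ for any $A$. Letting $\varphi$ run through a recovery sequence for $\Per(A)$ proves \eqref{eq:limsup}.

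\smallskip
\textbf{Step 2}: almost minimisers and their equation.
We use the variable $y=\int_{-R}^\theta\sqrt\sigma$. The integrand of $\mathcal P+\int\Pi$ becomes
\[
\mathcal L(y,r)=\sigma\,\ell(r/\sqrt\sigma)-\sigma_R/2+\Pi,\qquad r=|\nabla y|.
\]
Since $\ell(g)-\eps g^2/2$ is constant for large $g$, the second derivatives of $\mathcal L$ are bounded. Also $\mathcal L_{rr}\ge\inf a'>0$. So we can write
\[
\mathcal L=\mathcal L_0+c_1r^2+c_2y-c_3y^2,\qquad c_2=\sqrt{\sigma_R}\Big(\frac{\alpha(R)}{2\eps}+KR\Big),
\]
where $c_1,c_3>0$ depend on $\eps$, the function $\mathcal L_0$ is convex, $0\le\mathcal L_0\le C_\eps(y^2+r^2)$ and $0\le\partial_r\mathcal L_0\le r$. Similarly $\Sigma=\sqrt{\sigma_R}\,y+f(y)$, with $f(0)=0$ and $|f'(y)|\le C_\eps y$. Thus
\begin{gather*}
\mathcal F=\int\big(\mathcal L_0(y,|\nabla y|)+c_1|\nabla y|^2\big)+\mathcal R(y),\\
\mathcal R(y)=c_2\int y-c_3\int y^2-G\Big(\sqrt{\sigma_R}\int y+\int f(y)\Big).
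\end{gather*}
For small $\eps$ we have $c_2>2\sqrt{\sigma_R}\,\|G'\|_\infty$, so $\mathcal R$ is increasing and coercive in $\int y$. Its other two integrals are continuous in $L^2$. Therefore $\mathcal F$, extended by $+\infty$, is lower semicontinuous in $y\in L^2$. It is bounded below by \eqref{eq:tau}. Ekeland's principle \cite{Ekeland} provides $y$ with
\[
\mathcal F(y)\le\inf\mathcal F+\delta,\qquad\mathcal F(\tilde y)\ge\mathcal F(y)-\delta\|\tilde y-y\|_2\quad\text{for all }\tilde y .
\]
By \eqref{eq:tau}, we have $\mathcal P,\mathcal M\le C$, and hence $\|y\|_\V\le C_\eps$.

Take $\tilde y=e^{t\Delta}y$ with $t\le1$. By \eqref{eq:BE} and Jensen's inequality, $\int\mathcal L_0$ increases by at most $C_\eps t$. Since $\int y$ is preserved, $\mathcal R$ changes by at most $C_\eps\|\tilde y-y\|_2$. Therefore
\[
2c_1\int_0^t\|\Delta e^{s\Delta}y\|_2^2\,ds\le C_\eps t+C_\eps\int_0^t\|\Delta e^{s\Delta}y\|_2\,ds .
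\]
Letting $t\downarrow0$ gives $y\in D(\Delta)$ and $\|\Delta y\|_2\le C_\eps$. By \eqref{eq:L4} and the chain rule, $\theta+R\in D(\Delta)$ and $\|\Delta\theta\|_2+\|g\|_4\le C_\eps$.

Let $\Omega=\{|\theta|<R\}$, so that $g=0$ a.e.\ outside $\Omega$. Set
\[
Z=a(g)\nu,\qquad H_\eps=-G'(\mathcal M),\qquad\mathcal H=\alpha_\eps(\theta)q(g)+H_\eps-K\theta .
\]
Let $\zeta=\xi(\theta)\varphi$ with $\xi\in C^1_c(-R,R)$ and $\varphi\in\V\cap L^\infty$. The derivative of $\mathcal F$ when $\theta$ varies in the direction $\zeta$ is $\int\sigma\zeta(\mathcal H-\dv Z)$. Its absolute value is at most $C_\eps\delta\|\zeta\|_2$. Hence
\begin{equation}\label{eq:EL}
\|\dv Z-\mathcal H\|_{L^2(\Omega)}\le C_\eps\delta .
\end{equation}
We have $\mathcal H\ge1$ on $\{\theta\le-R/2,\ g\le1/2\}$, and the complement of this set has measure at most $C_\eps$. Since $\|\dv Z\|_2\le C_\eps$, it follows that $\mm(\Omega)\le C_\eps$.

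\smallskip
\textbf{Step 3}: large gradients are negligible.
Apply Lemma \ref{lem:bochner} with a weight $\hat w$, and use \eqref{eq:EL} to replace $\dv Z$ by $\mathcal H$. Then use $\int\mathcal H\dv Y=-\int\nabla\mathcal H\cdot Y$. This identity follows by truncating $g$ in $\mathcal H$, because $g\in L^4$ and $Y$ vanishes outside a set of finite measure. Since $ga'=\eps q'$, we obtain
\begin{equation}\label{eq:B}
\int\chi\Big[\hat w\big(g(\alpha_\eps'q-K)+\kk a\big)+(\alpha_\eps\hat w+\eps\hat w')\,q'g_\nu\Big]\le C_\eps\delta .
\end{equation}
Choose $M\ge2$, independent of $\eps$, with $(M-1)\inf\alpha_\eps'\ge2(|K|+\|\kk\|_\infty)$. Take $\hat w=\sigma$ and $\chi=(g-M)_+$. The last term in \eqref{eq:B} vanishes, so $\int\sigma\,(g-M)_+\,g\,q\le C_\eps\delta$. As $q$ grows quadratically,
\begin{equation}\label{eq:large}
\int_{\{g>2M\}}g^4\le C_\eps\delta .
\end{equation}

From now on, the errors due to \eqref{eq:EL} and to the set $\{g>2M\}$ are at most $C_\eps\delta$ times a norm of $(p,W,U,w)$. We fix $\delta=\delta(\eps)\le\eps$ so small that $C_\eps\delta\le\eps$, and we allow $C$ to depend on the quadruple. Put
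\[
\Omega_\pm=\{0<\pm\theta<R,\ g\le2M\},\qquad t=(g-1)_+,\qquad d=(1-g^2)_+,
\]
\[
\mathsf e=\eps(1+\sigma(\theta)),\qquad\mathsf E=\eps(1+\mm(\Omega)).
\]
Since $\int_\Omega\sigma\ell=\mathcal P+\sigma_R\mm(\Omega)/2\le C+C\mathsf E$, we have $\int_\Omega\mathsf e\le C\mathsf E$. Also $\mm(\Omega\setminus(\Omega_+\cup\Omega_-))\le C\eps$.

\smallskip
\textbf{Step 4}: the first-order inequality.
Extend $U$ and $w$ to non-negative functions on $[-R,R]$ with the same regularity. Test $\dv Z$ against $(U\Sigma\xi)(\theta)$, where $\xi\ge0$ is non-increasing and vanishes near $R$. Discard the term with $\xi'$ and let $\xi\uparrow\mathbf 1_{[-R,R)}$. This gives
\[
\int_\Omega(U'\Sigma+U\sigma)\,ga+U\Sigma\mathcal H\ge-C\eps .
\]
For $g\le2M$ we have $q=t-d/(2\eps)$ and $ga=\ell+\eps t-d/2=1+t-d+O(\eps)$. There the integrand equals
\[
U\sigma\ell+\Sigma\big[U'(1+t-d)+U(\alpha_\eps t+H_\eps-K\theta)\big]-\frac{Ud}{2\eps}(\eps\sigma+\alpha_\eps\Sigma)+O(\mathsf e).
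\]
The function $\eps\sigma+\alpha_\eps\Sigma$ has derivative $\alpha_\eps'\Sigma\ge0$. So it is positive on $[-R,R]$, and at least $\eps\sigma(0)\ge c$ on $[0,R]$. Using \eqref{eq:sigma}, we deduce
\begin{equation}\label{eq:first}
\int_\Omega U\sigma\ell+\int_{\Omega_+}\Big[U'(1+t-d)+U(\alpha t+H_\eps-K\theta)-\frac{c\,Ud}\eps\Big]\ge-C\mathsf E .
\end{equation}
The same argument applies to $-\theta$, with $-H_\eps$ and $\Omega_-$ in place of $H_\eps$ and $\Omega_+$.

We first use \eqref{eq:first} with $U=e^{-Nx}$ and $N$ large. For small $\eps$, the bracket is then at most $-c(1+d/\eps)$. Adding the two sides and absorbing the term $\eps\,\mm(\Omega)$, we get
\begin{equation}\label{eq:apriori}
\mm(\Omega)\le C,\qquad\int_\Omega d\le C\eps,\qquad\mathsf E\le C\eps .
\end{equation}

\smallskip
\textbf{Step 5}: the second-order inequality.
In \eqref{eq:B} take $\hat w=w\Sigma$ and $\chi=\min\{1,(g-1)_+/\eps\}$. Set $\tilde w=\alpha_\eps\hat w+\eps\hat w'$ and $Q(g)=\int_0^g\chi q'/a$. The last term in \eqref{eq:B} is $\int\tilde w\,\nabla Q(g)\cdot Z$. We integrate it by parts and use \eqref{eq:EL}:
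\[
\int Q\,(\tilde w'ga+\tilde w\mathcal H)-\chi w\Sigma\big(g(\alpha_\eps'q-K)+\kk a\big)\ge-C\eps .
\]
Because $\eps\sigma'=-\alpha_\eps\sigma$, we have
\[
\tilde w=\alpha_\eps w\Sigma+O(\mathsf e),\qquad\tilde w'=(\alpha_\eps'w+\alpha_\eps w'+\eps w'')\Sigma+2\eps\sigma w' .
\]
The integrand vanishes for $g\le1$. For $1<g\le2M$ we have $q=t$ and $a=1+O(\eps)$, and both $Q$ and $\chi q$ equal $t+O(\eps)$. So the two terms containing $\alpha_\eps'$ cancel up to $O(\eps\alpha_\eps')=O(\mathsf e)$. Moreover
\[
\chi(Kg-\kk a)\le Kt+(K-\kk)_++O(\eps).
\]
Using \eqref{eq:sigma} and \eqref{eq:apriori}, we obtain
\begin{equation}\label{eq:second}
\int_{\Omega_+}\Big[\alpha w't(1+t)+\alpha wt(\alpha t+H_\eps-K\theta)+Kwt+w(K-\kk)_+\Big]\ge-C\eps .
\end{equation}

Choose $\eps_n\to0$ along which $\mathcal P\to P$, $\mathcal M\to v$ and $\int_{\Omega_\pm}(K-\kk)_+\to S^\pm$. The first assertions of the proposition follow from \eqref{eq:sigma}, \eqref{eq:tau} and \eqref{eq:limsup}. Since $\sigma\le C\eps$ for $|x|\ge\sqrt\eps$, we also have $\int_\Omega U\sigma\ell\to PU(0)$.

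Now add \eqref{eq:first} and \eqref{eq:second}. The terms containing $d$ are non-positive or negligible, by \eqref{eq:apriori}. Multiply \eqref{eq:A0}, \eqref{eq:A1} and \eqref{eq:A2} by $1$, $t$ and $t^2$ respectively. They show that the remaining terms of the two brackets add up to at most
\[
-p(1+t)^2-W+w(K-\kk)_++o(1).
\]
As $g\le1+t$, this proves \eqref{eq:key} with the upper sign. The lower sign follows by applying the argument to $-\theta$.
\end{proof}

We now fix the one-dimensional notation. Multiplying the distance by $\sqrt\lambda$, we may assume $\lambda=1$ and $K<1$. The function $\phi$ is odd, and we normalise it by $\phi(L)=1$. On $[0,L]$ we set
\[
j=e^{-Kx^2/2},\qquad\gamma=1-\phi,\qquad W_\mu=1-\phi^2-\mu\gamma,\qquad\Lambda=\int_0^Lj=\frac1{h_K(1)},
\]
\[
E(H)=\int_0^L(\phi'^2+1-\phi^2)e^{Hx}j,\qquad\Gamma(H)=\int_0^L\gamma e^{Hx}j,
\]
\[
U_{H,\mu}(x)=\frac{e^{-Hx}}{j(x)}\int_x^L(\phi'^2+W_\mu)(s)\,e^{Hs}j(s)\,ds .
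\]
The triple $(\phi'^2,W_\mu,U_{H,\mu})$ satisfies \eqref{eq:A0} with equality, and $U_{H,\mu}(0)=E(H)-\mu\Gamma(H)$. The estimates that we need for these functions are proved in the Appendix.

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:main}]
\textbf{Step 1}: the case $\mm(X)=1$, $K\le0$.
Let $s_0=1-1/\sqrt2$, and define the convex $C^1$ function
\[
\omega(s)=2s^2\quad\text{for }|s|\le s_0,\qquad\omega(s)=1-4s_0(1-|s|)\quad\text{for }|s|\ge s_0 .
\]
Put $G(v)=(1-\omega(1-2v))/(2\Lambda)$. Then $G(0)=0$ and $G(v)\ge v/\Lambda$ on $[0,1/2]$. So it suffices to prove $\iota\ge-S_K/(2\Lambda)$.

Apply Proposition \ref{prop:key} with $R<L$ and $\alpha=\phi'/\gamma$, which is allowed by Lemma \ref{lem:neg}. Set
\[
s=|1-2v|,\qquad\eta=\omega'(s)\le\min\{4s,1.172\},\qquad H=\eta/\Lambda,\qquad b=1-\omega(s).
\]
Since $P\le G(v)$, we have $2\Lambda P\le b$. Label the sides $\{\pm\theta_n>0\}$ by $i=1,2$, so that their measures tend to $(1+s)/2$ and $(1-s)/2$. Then \eqref{eq:key} holds for $H$-admissible data on side 1, and for $(-H)$-admissible data on side 2.

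Along a subsequence, let $\mathcal E_i$ and $m_i$ be the limits of the integrals of $|\nabla\phi(\theta_n)|^2+1-\phi(\theta_n)^2$ and of $\gamma(|\theta_n|)$ over the part of side $i$ where $|\theta_n|<R$. Let $\bar u=s-m_1+m_2\in[-1,1]$. Up to sign, the mean of $\phi(\theta_n)$ is within $\gamma(R)+o(1)$ of $\bar u$. So the Poincar\'e inequality gives
\begin{equation}\label{eq:poinc}
1\le\bar u^2+\mathcal E_1+\mathcal E_2+4\gamma(R).
\end{equation}
Define
\begin{gather*}
\delta_1=P\Gamma(H)-m_1,\qquad\delta_2=P\Gamma(-H)-m_2,\qquad z=P\big(\Gamma(H)-\Gamma(-H)\big),\\
u_*=s-z,\qquad\mathsf c=P\big(E(H)+E(-H)-2\Lambda\big).
\end{gather*}
Then $\bar u=u_*+\delta_1-\delta_2$. With $z_0:=0.075\,\eta b$, Lemma \ref{lem:neg} yields
\begin{equation}\label{eq:bounds}
\begin{gathered}
0\le z\le0.21\,\eta b\le s,\qquad\mathsf c\le\eta\min\{z,z_0\},\\
\delta_1\le0.43\,b,\qquad u_*+\delta_1\le s+0.182\,b\le1 .
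\end{gathered}
\end{equation}
The last inequality uses $b\le4s_0(1-s)$.

Let $\mu_1\in[-1,\frac14]\cup\{1\}$ and $\mu_2\in[-2,1]$. Apply \eqref{eq:key} on side $i$ to the data of Lemma \ref{lem:adm} with $\mu=\mu_i$, and insert the result in \eqref{eq:poinc}. Since $P\le b/\pi$, we get
\begin{equation}\label{eq:Theta}
\begin{gathered}
1\le2\Lambda P+S_K+4\gamma(R)+\Theta,\\
\Theta:=\mathsf c+\bar u^2-\mu_1\delta_1-\mu_2\delta_2+0.015\,b\,\mathbf 1_{\{\mu_1=1\}} .
\end{gathered}
\end{equation}
We claim that $\mu_1,\mu_2$ can be chosen so that $\Theta\le\omega(s)$.

If $\bar u+u_*\le1/4$ or $\delta_1\le0$, take $\mu_2=-(\bar u+u_*)$ and $\mu_1=\min\{\bar u+u_*,1/4\}$. Then
\[
\Theta=\mathsf c+u_*^2+(\bar u+u_*-\mu_1)\delta_1\le\mathsf c+u_*^2 .
\]
Otherwise take $\mu_2=-(\bar u+u_*+\delta_1)$. Take $\mu_1=1/4$ if $\delta_1\le0.02\,b$, and $\mu_1=1$ if not. Then
\[
\Theta=\mathsf c+u_*^2+\delta_1(2u_*+\delta_1-\mu_1)+0.015\,b\,\mathbf 1_{\{\mu_1=1\}} .
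\]
By \eqref{eq:bounds}, all these multipliers lie in the allowed ranges, and $2u_*+\delta_1\le2s+0.182$. The resulting bound is linear in $\delta_1$ on $[0,0.02\,b]$ and on $[0.02\,b,0.43\,b]$. Checking the endpoints, we find in every case
\begin{equation}\label{eq:loss}
\Theta\le\mathsf c+u_*^2+b\max\{0,\ 0.02(2s-0.068),\ 0.86s-0.336\}.
\end{equation}
Next, \eqref{eq:bounds} and the convexity of $z\mapsto\eta z+(s-z)^2$ give
\[
\mathsf c+u_*^2\le s^2+z_0(\eta-2s+z_0)_+ .
\]
\begin{itemize}
\item If $s\le s_0$, then $\eta=4s$ and $z_0\le0.3s$, so $\mathsf c+u_*^2\le1.69s^2$. The maximum in \eqref{eq:loss} is at most $0.02s^2/0.068\le0.3s^2$. Hence $\Theta\le2s^2=\omega(s)$.
\item If $s\ge s_0$, then $b=\eta(1-s)\le0.83$, and
\[
\omega(s)-s^2=b\Big(\frac{1+s}\eta-1\Big)\ge b(0.85s-0.147).
\]
Also $z_0\le0.088\,b$ and $\eta-2s+z_0\le0.66$. Hence $\omega(s)-\mathsf c-u_*^2\ge b(0.85s-0.206)$. For $s\in[s_0,1]$, this dominates the last term in \eqref{eq:loss}.
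\end{itemize}
The claim is proved. Now \eqref{eq:Theta} gives $2\Lambda\iota\ge2\Lambda(P-G(v))\ge-S_K-4\gamma(R)$. Letting $R\uparrow L$ proves \eqref{eq:main}.

\smallskip
\textbf{Step 2}: the case $\mm(X)=1$, $0<K<1$.
Take $R=L$ and $\alpha=1+x$. Let $H$ and $\mu$ range in bounded sets, with $\phi'^2+W_\mu\ge0$. Put $w=C_1e^{-Nx}$, choosing first $N$ and then $C_1$ large. Then \eqref{eq:A1} and \eqref{eq:A2} hold, so
\begin{equation}\label{eq:generic}
(\phi'^2,W_\mu,U_{H,\mu},C_1e^{-Nx})\ \text{ is $H$-admissible.}
\end{equation}
Here $C_1$ depends only on $K$ and on the bounds for $H$ and $\mu$.

Apply Proposition \ref{prop:key} to the function $G$ of Lemma \ref{lem:pos}, extended affinely outside $[0,1]$. At least one of the two functions $u=\phi(\theta_n)_\pm$ satisfies $\int|\nabla u|^2\ge\int u^2$. Otherwise, a linear combination of them with mean zero would contradict $\lambda_1\ge1$. Using \eqref{eq:key} with $\mu=0$, we get
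\[
v\le PE(-G'(v))+C_1S_K\qquad\text{or}\qquad1-v\le PE(G'(v))+C_1S_K .
\]
In both cases Lemma \ref{lem:pos} gives $\iota\ge P-G(v)\ge-C(K)S_K$. We conclude because $G(v)\ge v/\Lambda$ on $[0,1/2]$.

\smallskip
\textbf{Step 3}: the case $\mm(X)=\infty$, $K\le0$.
We may assume $S_K<\infty$. Fix $A$ and $\delta\in(0,1)$. Choose a concave $G$ as in Proposition \ref{prop:key}, with
\[
G(v)=2v/\Lambda\ \text{ for }v\le\mm(A),\qquad G\le2(\mm(A)+1)/\Lambda,\qquad G'\ge-\delta .
\]
Take $R$ and $\alpha$ as in Step 2, and apply the inequality $\int|\nabla u|^2\ge\int u^2$ to $u=1+\phi(\theta_n)\in\V$. We have $-u^2=W_2(|\theta_n|)$ where $\theta_n<0$, and $4-u^2=W_{-2}(\theta_n)$ where $\theta_n>0$. Moreover $\phi'^2+W_2=\phi'^2-\gamma^2\ge0$ by Lemma \ref{lem:basic}. With $H=G'(v)$, \eqref{eq:key} and \eqref{eq:generic} give
\[
4v\le P\big[E(H)+E(-H)-2\Gamma(H)+2\Gamma(-H)\big]+C_1S_K .
\]
For $0\le H\le2/\Lambda$, the bracket is at most $2\Lambda$ by \eqref{eq:EG}. For $-\delta\le H\le0$, it is at most $2\Lambda+C\delta$. Since $2\Lambda G(v)\le4v$ and $P\le\max G$, we obtain $2\Lambda\iota\ge-C_1S_K-O(\delta)$. Letting $\delta\to0$ proves \eqref{eq:inf}.
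\end{proof}

\subsection{Sharpness and explicit bounds. Proof of Corollary \ref{cor:main}}\label{sec:explicit}

\subsubsection*{The factor $h_K(\lambda)$}
Endow $[-L,L]$ with the normalised measure $e^{-Kx^2/2}dx$. This is an $\RCD(K,\infty)$ space. Since $\phi$ is a monotone Neumann eigenfunction, $\lambda_1=\lambda$. The set $A=[0,L]$ has $\Per(A)/\mm(A)=h_K(\lambda)$. Hence the factor $h_K(\lambda)$ is optimal.

\subsubsection*{The coefficient $1/2$}
Let $\rho$ be a probability density on an interval, with distribution function $\Phi$. The Minkowski and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:1D}
\Var f\le\Big(\int|f'|\sqrt{\Phi(1-\Phi)}\,dx\Big)^2\le\int f'^2\rho\,dx\int\frac{\Phi(1-\Phi)}\rho\,dx .
\end{equation}
Fix $\lambda'>\lambda$. Consider $\rho=Pe^{H|x|-Kx^2/2}$ with $2PH=\lambda'$, on the symmetric interval of mass one. As $H\to\infty$, the interval shrinks to a point and $P\to0$. The last integral in \eqref{eq:1D} is at most $\frac14\int\rho^{-1}=(1+o(1))/\lambda'$. So $\lambda_1>\lambda$ for large $H$.

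Replace $|x|$ by $\sqrt{x^2+\delta^2}$ and renormalise. The weight is now smooth, and $\kk=K-H(\sqrt{x^2+\delta^2})''$. As $\delta\to0$, we have $S_K\to2PH=\lambda'$, while the perimeter of the right half tends to $P$. Thus an inequality $\Per(A)\ge c\,(\mm(A)-CS_K/\lambda)$ with $c>0$ forces $C\ge\lambda/(2\lambda')$. Letting $\lambda'\downarrow\lambda$ gives $C\ge1/2$. This completes the proof of Theorem \ref{thm:main}.

To obtain the examples of Remark \ref{rem:limits}, take $K=0$ and $PH=3v$, and give the left side a small mass $v$. Then $\Phi\le v+\rho/H$, so the last integral in \eqref{eq:1D} is at most $2/3+o(1)$. After smoothing, $\lambda_1\ge1$ and $S_0\le7v$, while $h(X)\le4/H$.

\subsubsection*{Proof of the corollary}
Lemma \ref{lem:neg} and scaling give $h_K(\lambda)\ge2\lambda/(\pi\sqrt{\lambda-K})$ for $K\le0$. This proves \eqref{eq:L1}.

For $K=-\kappa<0$ we have $(K-\kk)_+\le\kappa^{1-p}\kk_-^p$. Let $I=\mm(A)^{-1}\int\kk_-^p$. By \eqref{eq:L1} and Young's inequality,
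\[
\lambda_1\le\frac{\pi^2}4h_A^2+\pi h_A\sqrt\kappa+I\kappa^{1-p}.
\]
Letting $\kappa\to(I/h_A)^{2/(2p-1)}$ gives \eqref{eq:Lp}.

Finally, an $\RCD(K,\infty)$ space has $\lambda_1\ge K$, and we can take $\kk\equiv K$. If $\lambda_1>K$, the first inequality in \eqref{eq:pointwise} is Theorem \ref{thm:main} with $S_K=0$. If $\lambda_1=K$, apply the theorem with $K'\uparrow K$ and use $h_{K'}(\lambda_1)\ge\sqrt{2K'/\pi}$. Equality holds on the interval $[-L,L]$ above, and on the Gaussian line when $\lambda_1=K$. Applying \eqref{eq:DM} to these spaces gives the second inequality. \qed

\appendix
\section{Estimates for the one-dimensional model}
We keep $\lambda=1$ and $K<1$, so that $(j\phi')'=-j\phi$. This equation gives
\begin{equation}\label{eq:ident}
(\phi'^2+1-\phi^2)j=j+(\phi\phi'j)'=\gamma j-(\gamma\phi'j)' .
\end{equation}
In particular $E(0)=\Lambda$.

\begin{lemma}\label{lem:basic}
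We have $L<\infty$ and $\phi''<0$ on $(0,L]$. The function $\varrho=\phi'^2/(1-\phi^2)$ is non-decreasing if $K\ge0$. It is non-increasing and at least $1$ if $K\le0$.
\end{lemma}

\begin{proof}
While $\phi'>0$ we have $(j\phi'')'=-(1-K)j\phi'<0$, and $\phi''(0)=0$. So $j\phi''$ is negative and decreasing. Moreover $\phi''\le j\phi''$ if $K\ge0$, and $\phi''\le-\phi$ if $K\le0$. In both cases $\phi'$ must vanish.

The function $\psi=x\phi'$ satisfies $\psi''-Kx\psi'+\psi=2\phi''$. Hence $(j(\psi'\phi-\psi\phi'))'=2j\phi\phi''\le0$, and $\psi/\phi$ is non-increasing. Finally, $\varrho(x)$ is the average of $-\phi''/\phi=1-K\psi/\phi$ over $[x,L]$ with the weight $2\phi\phi'$.
\end{proof}

For $K=-\kappa\le0$, put $\beta=\phi'-\kappa x\gamma$ and $B=\phi+\kappa\gamma=1+(\kappa-1)\gamma$. Then $\beta'=-B$ and $\beta(L)=0$, so $0\le\beta\le\phi'$. Moreover $2\int_x^L\phi'B=\gamma(1+B)$. Since $\phi'$ decreases, we obtain
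\begin{equation}\label{eq:beta}
\beta^2\le\gamma(1+B)\le2\phi'\beta .
\end{equation}
From $\varrho\ge1$ and $x\phi'\le\phi$ we also get $\phi'\beta\ge\gamma(1+\phi-\kappa\phi)=\gamma(1-\kappa+B)$. Therefore
\begin{equation}\label{eq:rprime}
\Big(\frac\beta\gamma\Big)'=\frac{\phi'\beta-\gamma B}{\gamma^2}\ge\max\Big\{\frac{1-\kappa}2,\frac{1-\kappa}\gamma\Big\}.
\end{equation}

\begin{lemma}\label{lem:neg}
Let $K=-\kappa\le0$. Then $(\phi'/\gamma)'>0$, $\Lambda L\ge\frac\pi2$ and $\frac\pi2\le\Lambda\le\frac\pi2\sqrt{1+\kappa}$. For $H\ge0$,
\begin{equation}\label{eq:EG}
E(H)+E(-H)-2\Lambda\le\Lambda H\big(\Gamma(H)-\Gamma(-H)\big).
\end{equation}
If moreover $\eta=\Lambda H\le1.172$, then
\[
\frac{E(H)+E(-H)-2\Lambda}{2\Lambda}\le0.075\,\eta^2,\qquad\frac{\Gamma(H)-\Gamma(-H)}{2\Lambda}\le0.21\,\eta,\qquad\frac{\Gamma(-H)}{2\Lambda}\le0.182 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rprime}, $(\phi'/\gamma)'=(\beta/\gamma)'+\kappa>0$. Since $j\ge1$,
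\[
\Lambda\ge\int_0^xj+\int_x^L\phi j\ge x+\phi'(x),\qquad\Lambda=E(0)\ge2\int_0^L\phi'\sqrt{1-\phi^2}=\frac\pi2 .
\]
Next, $(\arcsin\phi)'=\sqrt\varrho\le\phi'(0)\le\Lambda$, which gives $\Lambda L\ge\pi/2$.

Introduce the variable $t=\Lambda^{-1}\int_0^xj\in[0,1]$. It satisfies $x\le\Lambda t$ and $dx\le\Lambda\,dt$. Since $\sqrt\varrho/j$ is non-increasing, $\arcsin\phi$ is concave in $t$. Hence $\phi\ge\sin(\pi t/2)\ge t$. It follows that $\phi'(0)=\int_0^L\phi j\ge2\Lambda/\pi$, while $\phi'(0)^2\le1+\kappa$ by \eqref{eq:beta}. This is the upper bound for $\Lambda$.

By the last expression in \eqref{eq:ident},
\begin{align*}
E(H)+E(-H)-2\Lambda&=2\int_0^L\gamma j\,(\cosh Hx-1+H\phi'\sinh Hx)\\
&\le2H\int_0^L\gamma j\,(x+\phi')\sinh Hx,
\end{align*}
which proves \eqref{eq:EG}. By the middle expression in \eqref{eq:ident},
\[
\int_x^L(\phi'^2+1-\phi^2)j=\Lambda\Big(1-t-\phi(x)\int_t^1\phi\,dt'\Big)\le\Lambda\int_t^1(1+\cos\pi t')\,dt' .
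\]
Integrating against $2H\sinh(Hx)\,dx\le2\eta\sinh(\eta t)\,dt$ gives
\begin{align*}
\frac{E(H)+E(-H)-2\Lambda}{2\Lambda}&\le\int_0^1(1+\cos\pi t)(\cosh\eta t-1)\,dt\\
&\le\Big(\frac13-\frac2{\pi^2}\Big)(\cosh\eta-1).
\end{align*}
Similarly, $\Gamma(H)-\Gamma(-H)\le2\Lambda\int_0^1(1-t)\sinh(\eta t)\,dt\le\frac13\Lambda\sinh\eta$, and $\Gamma(-H)\le\Lambda(1-2/\pi)$. To conclude, note that $\cosh\eta-1\le0.561\eta^2$ and $\sinh\eta\le1.25\eta$ for $0\le\eta\le1.172$.
\end{proof}

\begin{lemma}\label{lem:adm}
Let $K=-\kappa\le0$, $R<L$, $\alpha=\phi'/\gamma$ and $\Lambda|H|\le1.172$. The quadruple $(\phi'^2,W_\mu,U_{H,\mu},\gamma^2)$ is $H$-admissible if $H\le0$ and $\mu\in[-2,1]$, or if $H\ge0$ and $\mu\in[-1,\frac14]$. For $H\ge0$ and $\mu=1$, the same holds with $U_{H,1}$ replaced by a function $U$ such that $U(0)\le U_{H,1}(0)+0.045$.
\end{lemma}

\begin{proof}
Put $F=\gamma je^{Hx}$ and $r=-F'/F=\beta/\gamma-H$. We first check that $r>0$. If $\kappa\le1$, then \eqref{eq:rprime} gives $\beta/\gamma\ge\phi'(0)\ge1\ge\pi/(2\Lambda)$. If $\kappa\ge1$, then $\beta\ge L-x$, and $\gamma\le(L-x)/L$ by convexity. So $\beta/\gamma\ge L\ge\pi/(2\Lambda)$. In both cases $r>0$, and $F$ is decreasing.

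Condition \eqref{eq:A2} holds with equality. If we write $U=\gamma(\phi'+\nn)$, then \eqref{eq:A0} and \eqref{eq:A1} become
\begin{equation}\label{eq:n}
\nn'+H\phi'\le r\nn-(1-\mu),\qquad\nn'+H\phi'\le B .
\end{equation}
The function $U_{H,\mu}$ is positive on $[0,L)$ for $\mu\le1$. It corresponds to $\nn=F^{-1}\int_x^L(1-\mu+H\phi')F$, which satisfies the first condition with equality. The second condition then reads
\begin{equation}\label{eq:cond}
(1-\mu)(\rho-1)+T\le B,\qquad\text{where }\ \rho=\frac rF\int_x^LF,\quad T=\frac{Hr}F\int_x^L\phi'F .
\end{equation}
If $H\le0$, then $T\le0$. If $H\ge0$, then by \eqref{eq:beta}
\[
T\le Hr\gamma=H\beta-H^2\gamma\le\frac{\beta^2}{4\gamma}\le\frac{1+B}4 .
\]
Differentiating $F(\rho-1)$, which vanishes at $L$, we find
\begin{equation}\label{eq:rho}
\rho(x)-1=-\frac1{F(x)}\int_x^Lr'(s)\Big(\int_s^LF\Big)ds .
\end{equation}

\emph{Case $\kappa\ge1$.} Let $\xi=(\kappa-1)(L-x)^2$. By \eqref{eq:rprime} and \eqref{eq:rho}, $\rho-1\le\xi/4$. Since $\phi'\ge\beta$, we have $B(x)\ge1+(\kappa-1)\int_x^L(\int_s^LB)\,ds$. Iterating twice gives $B\ge1+\xi/2+\xi^2/24$. For $H\le0$, \eqref{eq:cond} follows from $3\xi/4\le1+\xi/2+\xi^2/24$. For $H\ge0$, it follows from $\xi/2+1/4\le\frac34(1+\xi/2+\xi^2/24)$. Both inequalities hold for all real $\xi$.

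\emph{Case $\kappa\le1$.} By \eqref{eq:rho} we have $\rho\le1$, which settles $H\le0$. For $H\ge0$, \eqref{eq:beta} gives $r^2\le2/\gamma$, so $r'\ge\frac{1-\kappa}2r^2$ by \eqref{eq:rprime}. Hence $(F/r)'\le-\frac{3-\kappa}2F$. Integrating gives $\rho\le2/(3-\kappa)$, and so $1-\rho\ge(1-\kappa)/3$. For $\mu\le1/4$, the left-hand side of \eqref{eq:cond} is therefore at most $(\kappa+B)/4$. This is at most $B$, because $B\ge\kappa$.

Finally let $H\ge0$ and $\mu=1$. Then $\nn'+H\phi'-B=T-B\le(1-3\phi)/4$. If we add $\frac14\int_x^L(1-3\phi)_+$ to $\nn$, both conditions \eqref{eq:n} hold. Since $\phi'\ge\sqrt{1-\phi^2}$, the value $U(0)$ increases by at most
\[
\frac14\cdot\frac3{\sqrt8}\int_0^{1/3}(1-3u)\,du<0.045 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pos}
Let $0<K<1$. There is $G\in C^1([0,1])$ with $G(0)=0$, $G'(1)<0$ and $G(v)\ge v/\Lambda$ on $[0,1/2]$, such that
\[
G(v)E(-G'(v))\le v,\qquad G(v)E(G'(v))\le1-v\qquad\text{for all }v\in[0,1].
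\]
\end{lemma}

\begin{proof}
Let $f=(\phi'^2+1-\phi^2)j$ and $T(x)=\int_x^Lsf(s)\,ds$. Differentiation shows that
\[
KT=(1-\phi^2-\phi'^2)j=\frac{1-\varrho}{1+\varrho}f .
\]
In particular $\varrho\le1$ and $KT(0)=1-\varrho(0)$. By Lemma \ref{lem:basic}, $T\le T(0)f$. Since $E'(H)=T(0)+H\int_0^LTe^{Hx}$, we get for $H\ge0$
\begin{equation}\label{eq:Eprime}
E'(H)\le T(0)\big(1+HE(H)\big),\qquad E'(-H)\ge T(0)\big(1-HE(-H)\big).
\end{equation}
As $H\to\infty$, we have $HE(-H)\to f(0)>1$. Let $H_*$ be the first positive solution of $HE(-H)=1$. On $[0,H_*)$ define
\[
\mathsf p(H)=\frac1{2\Lambda}\exp\Big(-\int_0^H\frac{sE'(-s)}{1-sE(-s)}\,ds\Big),\qquad\mathsf v(H)=\mathsf p(H)E(-H).
\]
Then $\mathsf v(0)=1/2$. Both functions tend to $0$ at $H_*$, because the integral diverges there. Moreover
\[
\mathsf v'=-\frac{\mathsf p\,E'(-H)}{1-HE(-H)}\le-T(0)\,\mathsf p,\qquad\mathsf p'=H\mathsf v' .
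\]
So $G(\mathsf v(H)):=\mathsf p(H)$ defines a $C^1$ function on $[0,1/2]$, with $G(0)=0$ and $G'(\mathsf v(H))=H$. It satisfies $G(v)E(-G'(v))=v$, and hence $G(v)\ge v/\Lambda$. By \eqref{eq:Eprime},
\[
\big(\mathsf v+\mathsf pE(H)\big)'=\mathsf v'\big(1+HE(H)\big)+\mathsf pE'(H)\le0 .
\]
Since $\mathsf v+\mathsf pE(H)=1$ at $H=0$, this gives $G(v)E(G'(v))\le1-v$. We conclude by setting $G(1-v)=G(v)$.
\end{proof}

\end{document}
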